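\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\Rp}{\mathfrak{R}^{+}}
\newcommand{\og}{\overline{g}}
\newcommand{\oX}{\overline{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Poincar\'e-Einstein fillings and a compact Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gursky and Han that infinitely many positive conformal classes on $S^7$ have no Poincar\'e-Einstein filling on $B^8$. One linear Dirichlet problem on a compact domain, followed by a reparametrization of its collar, reduces the theorem to the classical examples of Gromov and Lawson. No equation is solved on the noncompact manifold, and no asymptotic expansion or regularity theorem at infinity is used.
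\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

Let $\oX$ be a compact connected manifold of dimension $n \geq 3$, with interior $X$ and boundary $M \neq \emptyset$. Let $\rho \in C^{\infty}(\oX)$ be a defining function, so that $\rho > 0$ in $X$, while $\rho = 0$ and $d\rho \neq 0$ on $M$. A smooth metric $g_{+}$ on $X$ is called \emph{Poincar\'e-Einstein} if
\begin{align} \label{PE}
Ric_{g_{+}} = -(n-1) g_{+}
\end{align}
and $\og = \rho^2 g_{+}$ extends to a $C^2$ metric on $\oX$. The conformal class of $\og|_{TM}$ does not depend on $\rho$, and is the \emph{conformal infinity} of $g_{+}$.

The filling problem asks which conformal classes on $M$ arise in this way. Hyperbolic space fills the round sphere, and by Graham-Lee \cite{GrL} all nearby classes can be filled on the ball as well. Witten \cite{W} expected this to fail far from the round class. Gursky and Han \cite{GH} proved that it fails on $S^7$, even within the space $\Rp(S^7)$ of smooth metrics of positive scalar curvature (PSC). The purpose of this note is to give a simpler proof of their theorem:

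\begin{theorem}[\cite{GH}, \cite{GHS}] \label{Main}
The space $\Rp(S^7)$ has infinitely many components in which no metric represents the conformal infinity of a Poincar\'e-Einstein metric on $B^8$.
\end{theorem}

The statement in \cite{GH} provides one such metric in each of infinitely many components. That entire components are excluded was shown by Gursky-Han-Stolz \cite{GHS}.

Gromov and Lawson \cite{GL3} found infinitely many components of $\Rp(S^7)$ whose metrics have no PSC extension to the ball that is a product near the boundary. As in the earlier proofs, these are the examples, and the task is to relate them to the Einstein condition. We do this with the following result, which needs no spin assumption.

\begin{theorem} \label{Ext}
Suppose $\gamma \in \Rp(M)$ represents the conformal infinity of a Poincar\'e-Einstein metric on $X$. Then $\oX$ carries a smooth PSC metric which equals $dt^2 + \gamma$ on a collar of $M$.
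\end{theorem}

Both earlier proofs of Theorem \ref{Main} pass through a PSC compactification of the complete manifold. In \cite{GH} it comes from the Yamabe problem with boundary, and hence from the positive mass theorem. The sign of its scalar curvature is found from an expansion for the singular Yamabe equation, and the gluing is done by a limiting argument for the conformal laplacian. The shorter proof in \cite{GHS} uses the compactification of Qing \cite{Q}, \cite{CQY}. This is built from an unbounded solution of $\Delta v = n v$, which Lee \cite{L} constructed by means of uniformly degenerate elliptic theory. The gluing is then replaced by the Atiyah-Patodi-Singer theorem and a vanishing theorem for spinors on manifolds with boundary. Both proofs invoke the boundary regularity theorem of \cite{CDLS}.

Our proof uses none of these results. We first discard a neighborhood of infinity, and then solve $\Delta v = n v$ on the compact remainder with $v = 1$ on the boundary. For this boundary value, the Gauss equation and the maximum principle give the sign that was previously read off from an expansion at infinity. Moreover, $v^{-2} g_{+}$ has strictly mean convex boundary, so an exact formula turns its collar into a product.

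Several ideas are borrowed. The subharmonicity of $|\nabla v|^2 - v^2$ is due to Lee \cite{L}, and the use of $v^{-2}$ as a conformal factor to Qing \cite{Q}. Cutting along a hypersurface of mean curvature greater than $n-1$ goes back to Witten-Yau \cite{WY}. Using mean curvature to control a gradient quantity at a boundary maximum is Payne's $P$-function method; see \cite{S}. Sources for the collar argument are given in Section \ref{SecCollar}. Our contribution is to move the Lee-Qing argument to a compact domain, where it becomes elementary. The inequality between Yamabe invariants which is also proved in \cite{GH} is not needed, and we do not discuss it.

In Section \ref{SecDir} we truncate the manifold and solve the Dirichlet problem. In Section \ref{SecCollar} we prove Theorem \ref{Ext}. In Section \ref{SecObs} we derive the examples of Gromov-Lawson and prove Theorem \ref{Main}. Throughout, $\Delta = \operatorname{tr} \nabla^2$, $R$ is the scalar curvature, $N$ is the outward unit normal, $A$ is the second fundamental form, and $H = \operatorname{tr} A$. The boundary of the Euclidean unit ball has $H = n-1$.

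\section{A truncation of Poincar\'e-Einstein metrics and the Dirichlet problem} \label{SecDir}

We will use the standard formulas for a conformal change $\widehat{g} = v^{-2} g$ with $v > 0$:
\begin{align}
R_{\widehat{g}} &= v^2 R_g + 2(n-1)\, v \Delta_g v - n(n-1) |\nabla v|_g^2, \label{Rconf} \\
H_{\widehat{g}} &= v H_g - (n-1)\, v_N, \label{Hconf}
\end{align}
where $v_N$ is the outward normal derivative with respect to $g$.

\begin{lemma} \label{Cut}
Let $(X,g_{+})$ and $\gamma$ be as in Theorem \ref{Ext}. There are a smooth compact domain $\Omega \subset X$ and a diffeomorphism $\Omega \cong \oX$ such that, with respect to $g_{+}$,

\smallskip
$\mathrm{(1)}$ the induced metric $h$ on $\partial \Omega \cong M$ lies in the component of $\gamma$ in $\Rp(M)$;

$\mathrm{(2)}$ the mean curvature of $\partial \Omega$ satisfies $H > n-1$.
\end{lemma}

\begin{proof}
Let $\mathcal{U}$ be an open ball about $\gamma$ in the space of $C^2$ symmetric two-tensors on $M$, small enough to consist of PSC metrics. We have $\og|_{TM} = e^{2w} \gamma$ with $w \in C^2(M)$. Replace $\rho$ by $e^{-f} \rho$, where $f \in C^{\infty}(\oX)$ and $f|_M$ is $C^2$-close to $w$. We may then assume that $\og|_{TM} \in \mathcal{U}$.

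Choose a collar $M \times [0,\epsilon_0)$ whose second coordinate is $\rho$, and let $\Omega = \{ \rho \geq \epsilon \}$ with $\epsilon > 0$ small. Stretching the collar gives a diffeomorphism $\Omega \cong \oX$ taking $(x,\epsilon)$ to $(x,0)$. The smooth metrics $\gamma_{\epsilon}$ induced by $\og$ on $M \times \{\epsilon\}$ converge in $C^2$ to $\og|_{TM}$, so $\gamma_{\epsilon} \in \mathcal{U}$ for small $\epsilon$. Since $\mathcal{U}$ is convex and $h = \epsilon^{-2} \gamma_{\epsilon}$, this proves (1).

Apply \eqref{Hconf} to $g_{+} = \rho^{-2} \og$. On $\partial \Omega$ it gives
\begin{align*}
H = \epsilon H_{\og} + (n-1) |\nabla \rho|_{\og}.
\end{align*}
As $\epsilon \to 0$, $H_{\og}$ stays bounded and $|\nabla \rho|_{\og}$ stays bounded away from zero. Hence $H > 0$ for small $\epsilon$. By (1), the Gauss equation, \eqref{PE}, and the inequality $|A|^2 \geq H^2/(n-1)$,
\begin{align*}
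0 < R_h &= R_{g_{+}} - 2 Ric_{g_{+}}(N,N) + H^2 - |A|^2 \\
&\leq \frac{n-2}{n-1} \big( H^2 - (n-1)^2 \big).
\end{align*}
This proves (2).
\end{proof}

From here on all manifolds are compact. The next proposition is the main step.

\begin{proposition} \label{Dir}
Let $(\Omega^n, g)$ be compact and connected, with $Ric_g = -(n-1) g$ and with nonempty boundary of mean curvature $H > n-1$. Then there is a conformal metric $\widehat{g}$, equal to $g$ along $\partial \Omega$, with $R_{\widehat{g}} > 0$ and $H_{\widehat{g}} > 0$.
\end{proposition}

\begin{proof}
Since $-\Delta + n$ is coercive, there is a function $v$, smooth up to the boundary, with
\begin{align*}
\Delta v = n v \ \text{ in } \Omega, \qquad v = 1 \ \text{ on } \partial \Omega.
\end{align*}
Let $P = |\nabla v|^2 - v^2$. By the Bochner formula,
\begin{align*}
\tfrac{1}{2} \Delta P &= \big( |\nabla^2 v|^2 + n |\nabla v|^2 - (n-1) |\nabla v|^2 \big) - \big( |\nabla v|^2 + n v^2 \big) \\
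&= |\nabla^2 v|^2 - \tfrac{1}{n} (\Delta v)^2 \geq 0.
\end{align*}
Thus $P$ attains its maximum at some point $p \in \partial \Omega$, and $P_N(p) \geq 0$.

Because $v = 1$ on $\partial \Omega$, along the boundary we have
\begin{align*}
\nabla v = v_N N, \qquad n = \Delta v = \nabla^2 v(N,N) + H v_N.
\end{align*}
Therefore, at $p$,
\begin{align*}
0 \leq \tfrac{1}{2} P_N = v_N \big( \nabla^2 v(N,N) - 1 \big) = v_N \big( n - 1 - H v_N \big).
\end{align*}
This quadratic inequality says that $0 \leq v_N \leq (n-1)/H < 1$ at $p$. Hence $P(p) = v_N(p)^2 - 1 < 0$, and so
\begin{align} \label{grad}
|\nabla v|^2 < v^2 \quad \text{on all of } \Omega.
\end{align}
In particular $v$ has no zeros, so $v > 0$. Let $\widehat{g} = v^{-2} g$. By \eqref{Rconf}, \eqref{Hconf} and \eqref{grad},
\begin{align*}
R_{\widehat{g}} &= n(n-1) \big( v^2 - |\nabla v|^2 \big) > 0, \\
H_{\widehat{g}} &= H - (n-1) v_N > H - (n-1) > 0. \qedhere
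\end{align*}
\end{proof}

\begin{remark}
On a hyperbolic ball of radius $a$ we have $v = \cosh r / \cosh a$ and $v_N = \tanh a = (n-1)/H$. In this case $\widehat{g}$ is a spherical cap smaller than a hemisphere.
\end{remark}

\section{Poincar\'e-Einstein metrics and product collars} \label{SecCollar}

In this section we prove Theorem \ref{Ext}. For a compact manifold $W$, we say that $h \in \Rp(\partial W)$ \emph{extends over} $W$ if there is a PSC metric on $W$ which equals $dt^2 + h$ on some collar of $\partial W$.

The lemma below is known. Deformations of mean convex boundaries go back to \cite[Theorem 5.7]{GL1} and are treated in general by B\"ar-Hanke \cite{BH}. For recent results producing product collars, see \cite[Lemma 3.4]{WZ} and \cite{YB}. Part (2) is the fact that isotopy implies concordance \cite{GL2}. We prove both parts from a single identity, which is a form of the formula for a change of lapse used by Bartnik \cite{Ba}.

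\begin{lemma} \label{Collar}
Let $W$ be a compact manifold and let $h \in \Rp(\partial W)$.

\smallskip
$\mathrm{(1)}$ If $h$ is induced by a PSC metric on $W$ with $H > 0$, then $h$ extends over $W$.

$\mathrm{(2)}$ If $h$ extends over $W$, so does every metric in its component of $\Rp(\partial W)$.
\end{lemma}

\begin{proof}
Consider a metric $G = ds^2 + h_s$ on the product of $\partial W$ with an interval. Its slices have $A = \frac{1}{2} \partial_s h_s$ and $H = \operatorname{tr}_{h_s} A$, and the Gauss and Riccati equations give
\begin{align*}
R_G = R_{h_s} - 2 \partial_s H - H^2 - |A|^2.
\end{align*}
For a smooth function $\phi(t)$ with values in the interval, let $G_{\phi} = dt^2 + h_{\phi(t)}$. Passing from $G$ to $G_{\phi}$ replaces $A$, $H$ and $\partial_s H$ by $\phi' A$, $\phi' H$ and $\phi'' H + (\phi')^2 \partial_s H$. Hence
\begin{align} \label{repar}
R_{G_{\phi}} = \big( 1 - (\phi')^2 \big) R_{h_s} + (\phi')^2 R_G - 2 \phi'' H,
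\end{align}
where $R_{h_s}$, $R_G$ and $H$ are evaluated at $s = \phi(t)$. In both parts we will lengthen the collar of $W$. The resulting manifold is diffeomorphic to $W$ by a map which is the identity on $\partial W$.

(1) In normal coordinates the given metric is $G = ds^2 + h_s$ on $\partial W \times [-\delta,0]$, with $h_0 = h$. For small $\delta$, all three of $R_{h_s}$, $R_G$ and $H$ are positive there. Let $\phi : [-\delta,\delta] \to [-\delta,0]$ be obtained by convolving $\min(t,0)$ with an even, nonnegative mollifier supported in $(-\delta/2,\delta/2)$. Then
\begin{align*}
0 \leq \phi' \leq 1, \qquad \phi'' \leq 0,
\end{align*}
so $R_{G_{\phi}} > 0$ by \eqref{repar}. Near $t = -\delta$ we have $\phi(t) = t$ and $G_{\phi} = G$. Near $t = \delta$ we have $\phi = 0$ and $G_{\phi} = dt^2 + h$. Replacing the original collar by $(\partial W \times [-\delta,\delta], G_{\phi})$ gives the extension.

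(2) The set $\Rp(\partial W)$ is open in the space of smooth symmetric two-tensors, so any two points of a component are joined by a polygonal path in it. It therefore suffices to treat a segment $h_s$, $0 \leq s \leq 1$, in $\Rp(\partial W)$ with $h_0 = h$. Let $\chi : [0,1] \to [0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$, and let $\phi(t) = \chi(t/L)$. By \eqref{repar},
\begin{align*}
R_{G_{\phi}} = R_{h_{\phi(t)}} + O(L^{-2}) > 0
\end{align*}
for large $L$. Attaching $(\partial W \times [0,L], G_{\phi})$ to an extension of $h_0$ gives an extension of $h_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ext}]
Take $\Omega \cong \oX$ and $h$ from Lemma \ref{Cut}. By Proposition \ref{Dir}, $h$ is induced by a PSC metric on $\Omega$ with positive mean curvature. By Lemma \ref{Collar}(1), $h$ extends over $\oX$. Since $\gamma$ is in the component of $h$, it extends over $\oX$ by Lemma \ref{Collar}(2).
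\end{proof}

\section{Obstructions to filling the seven-sphere} \label{SecObs}

Theorem \ref{Main} now follows from the examples in Section 4 of Gromov-Lawson \cite{GL3}. For completeness we derive what we need of their construction from two classical facts.

\smallskip
(i) (Milnor \cite{M}, Eells-Kuiper \cite{EK}.) For each odd integer $k$ there is an oriented $\mathbb{R}^4$-bundle $\mathcal{E}_k$ over $S^4$ with Euler number $1$ and Pontrjagin number $\pm 2k$. If $k^2 \equiv 1 \pmod{224}$, its unit sphere bundle is diffeomorphic to $S^7$.

\smallskip
(ii) (Lichnerowicz \cite{Li}.) A closed spin $8$-manifold $Z$ with a PSC metric has $\widehat{A}(Z) = 0$. Since $\widehat{A} = (7p_1^2 - 4p_2)/5760$ and the signature is $\sigma = (7p_2 - p_1^2)/45$, this says that
\begin{align} \label{Ahat}
p_1^2[Z] - 4 \sigma(Z) = 896\, \widehat{A}(Z) = 0.
\end{align}

For $j \geq 0$ put $k_j = 112 j + 1$, so that $k_j^2 \equiv 1 \pmod{224}$. Let $Y_0$ be the closed $8$-ball, and for $j \geq 1$ let $Y_j$ be the unit disk bundle of $\mathcal{E}_{k_j}$. Fix orientation-preserving identifications of each $\partial Y_j$ with $\partial Y_0 = S^7$.

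\begin{proposition}[Gromov-Lawson] \label{GLprop}
The manifolds $Y_j$ have the following properties.

\smallskip
$\mathrm{(1)}$ For each $j \geq 1$, some metric $\eta_j \in \Rp(S^7)$ extends over $Y_j$.

$\mathrm{(2)}$ If $0 \leq i < j$, no metric in $\Rp(S^7)$ extends over both $Y_i$ and $Y_j$.
\end{proposition}

\begin{proof}
(1) Apply the construction of Lemma \ref{Collar}(1) to a cap in $S^4$ smaller than a hemisphere. It yields an $SO(4)$-invariant PSC metric $g_F = dr^2 + f(r)^2 g_{S^3}$ on the $4$-disk, with $f$ constant near the boundary. Choose a metric connection on $\mathcal{E}_{k_j}$. Give $Y_j$ the metric for which the horizontal and vertical spaces are orthogonal, with the round metric of $S^4$ on the former and $\tau^2 g_F$ on the latter. This is a Riemannian submersion with totally geodesic fibers. By O'Neill's formula its scalar curvature is $\tau^{-2} R_{g_F} + O(1)$ as $\tau \to 0$ (see \cite[9.59 and 9.70]{Be}), which is positive for small $\tau$.

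The horizontal spaces are tangent to the level sets of $r$ and invariant under radial dilation. Hence, where $f$ is constant, the metric is a product $\tau^2 dr^2 + \eta_j$. Since this product has PSC, so does $\eta_j$.

(2) If there were such a metric, its two extensions would fit together to give a smooth PSC metric on $Z = Y_j \cup_{S^7} (-Y_i)$. Each piece is homotopy equivalent to $S^4$ or to a point. By the Mayer-Vietoris sequence $H^2(Z;\mathbb{Z}_2) = 0$, so the oriented manifold $Z$ is spin. Also $H^4(Z) = H^4(Y_j) \oplus H^4(Y_i)$, and this splitting is orthogonal for the intersection form.

For $\ell \geq 1$, the group $H^4(Y_{\ell}) \cong H^4(Y_{\ell},\partial Y_{\ell})$ is generated by the Thom class, whose square is the Euler number $1$. Since $TS^4$ is stably trivial, $p_1(Y_{\ell})$ is $\pm 2 k_{\ell}$ times this generator. Thus $Y_{\ell}$ contributes $4(k_{\ell}^2 - 1)$ to $p_1^2 - 4\sigma$. This is also true for the ball $Y_0$, as $k_0 = 1$. Therefore
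\begin{align*}
p_1^2[Z] - 4 \sigma(Z) = 4 (k_j^2 - k_i^2) \neq 0,
\end{align*}
contradicting \eqref{Ahat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $j \geq 1$, let $\mathcal{C}_j$ be the component of $\eta_j$ in $\Rp(S^7)$. By Lemma \ref{Collar}(2), every metric in $\mathcal{C}_j$ extends over $Y_j$. By Proposition \ref{GLprop}(2), the components $\mathcal{C}_j$ are pairwise distinct, and none of their metrics extends over the ball $Y_0$. By Theorem \ref{Ext}, none of their metrics represents the conformal infinity of a Poincar\'e-Einstein metric on $B^8$.
\end{proof}

\begin{remark}
The dimension was specialized only in this section. Using Carr's metrics \cite{C} in place of the $\eta_j$, Theorem \ref{Ext} gives the same conclusion for $S^{4m-1}$ and $B^{4m}$, $m \geq 2$. This case is also contained in \cite{GHS}.
\end{remark}

\end{document}
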